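\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}

\def\Hh{\widehat{H}}
\def\Pn{{\cal P}_n^*}
\def\early{\textup{early}}
\def\late{\textup{late}}

\begin{document}
\title{A short proof of the Bolthausen-Sznitman limit \\ for a population model with selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-.4in}
\begin{abstract}
We study a Moran population of size $N$ in which beneficial mutations occur at rate $\mu_N$ per individual, each adding $s_N$ to the fitness of its carrier. Schweinsberg (2017) proved that, for a certain range of parameters, the genealogy of a sample converges to the Bolthausen-Sznitman coalescent. His proof takes 54 pages and rests on a 94-page companion paper about the fitness distribution. We give a short proof of the same theorem, under the same assumptions, that uses no result from either paper. The main tool is a family of Poisson-weighted sums of the type counts, which are exact martingales after discounting.
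\end{abstract}

\section{Introduction}

The genealogy of a sample from a large neutral population is usually described by Kingman's coalescent \cite{king82}, in which ancestral lines merge two at a time. Selection can change this. An individual that gets ahead of the others may become the ancestor of a positive fraction of the population, and then many lines merge almost at once. The limits that arise in this way are the coalescents with multiple mergers of Pitman \cite{pit99} and Sagitov \cite{sagitov}. For rapidly adapting populations, the expected limit is the Bolthausen-Sznitman coalescent \cite{bosz98}; see \cite{bbs, bdmm07, dwf13, nh13}.

We work with the following model. There are $N$ individuals, none of which carries a mutation at time zero. Every individual gains mutations at rate $\mu_N$, and its \emph{type} is the number of mutations it carries. Write $X_j(t)$ for the number of type $j$ individuals at time $t$, and $M(t) = N^{-1} \sum_j j X_j(t)$ for the mean type. The fitness of type $j$ at time $t$ is
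$$\max\{0, 1 + s_N(j - M(t))\}.$$
Every individual dies at rate one. It is replaced by the offspring of a parent drawn from the whole population with probability proportional to fitness, and the offspring has the type of the parent.

Desai and Fisher \cite{df07} analyzed this model heuristically. Desai, Walczak, and Fisher \cite{dwf13} predicted its genealogy, and Neher and Hallatschek \cite{nh13} made the same prediction for a related model. Schweinsberg proved the results on the fitness distribution in \cite{schI}, and used them in \cite{schII} to prove convergence to the Bolthausen-Sznitman coalescent. Ged \cite{ged} later added a second, weaker form of selection, building on the estimates of both papers. We know of no other proof of the theorem of \cite{schII}. The proof given here starts from the definition of the model and needs only standard facts about martingales and point processes.

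Section \ref{mainres} states the theorem, and section \ref{heursec} explains the argument and its debts to earlier work. Section \ref{typesec} describes the evolution of the types. Section \ref{famsec} computes the probability that lineages merge while one new type is being established. Sections \ref{tracesec} and \ref{convsec} combine these results to prove the theorem.

\section{Assumptions and Main Result}\label{mainres}

The scales for the number of mutations and for time are
$$k_N = \frac{\log N}{\log(s_N/\mu_N)}, \hspace{.5in} a_N = \frac{\log(s_N/\mu_N)}{s_N}.$$
The assumptions are those of \cite{schI, schII}. As $N \rightarrow \infty$,
$$\mbox{\bf A1: } \frac{k_N}{\log(1/s_N)} \rightarrow \infty, \hspace{.35in} \mbox{\bf A2: } \frac{k_N \log k_N}{\log(s_N/\mu_N)} \rightarrow 0, \hspace{.35in} \mbox{\bf A3: } s_N k_N \rightarrow 0.$$
As in those papers, $0 < \mu_N < s_N$ and $s_N \rightarrow 0$, so that $k_N \rightarrow \infty$.

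The Bolthausen-Sznitman coalescent on $\{1, \dots, n\}$ is the partition-valued Markov chain that starts from the partition into singletons and in which, when there are $b$ blocks, any given $r \geq 2$ of them merge at rate
$$\lambda_{b,r} = \int_0^1 p^{r-2} (1-p)^{b-r} \: dp.$$
The following is the main theorem of \cite{schII}.

\begin{Theo}\label{main}
Suppose A1-A3 hold, and let $t_0 > 0$ and $T > t_0 + 2$. Draw $n$ individuals at random from those alive at time $a_N T$, and label them $1, \dots, n$. For $0 \leq u \leq t_0 + 1$, let $\Pi_N(u)$ be the partition that groups the labels according to their ancestors at time $a_N(T - u)$. Then
$$\lim_{N \rightarrow \infty} P(\Pi_N(1) = \{\{1\}, \dots, \{n\}\}) = 1,$$
and $(\Pi_N(1 + u), 0 \leq u \leq t_0)$ converges to the Bolthausen-Sznitman coalescent in the sense of finite-dimensional distributions.
\end{Theo}

From now on we omit the subscript $N$ and put
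$$\rho = \mu/s, \hspace{.4in} \ell = \log(1/\rho) = sa, \hspace{.4in} \mbox{so that } N = \rho^{-k}.$$
We fix $n \geq 2$, $t_0$, and $T$, along with a number $T_0 \in (1, T - 1 - t_0)$. We also set
$$J = \lceil e^{2T+1} k \rceil, \hspace{.5in} \Delta = \frac{a}{2J}.$$
These will be an upper bound on the types and a lower bound on the time needed to establish a type. The letter $C$ denotes a constant that may change from line to line. All statements are for sufficiently large $N$, and all $O(\cdot)$ and $o(\cdot)$ bounds are nonrandom and uniform in the type and the time.

The assumptions give $sJ \rightarrow 0$ and
\begin{equation}\label{scales}
\log k \leq \log(1/s) = o(k), \hspace{.4in} k \log k = o(\ell).
\end{equation}
We will use the following consequences without comment. For fixed $c > 0$, every fixed power of $k$, $1/s$, or $a$ is $o(\rho^{-c})$, and $\rho^{-c} = o(N)$. Also, $k^c e^{-s\Delta} \rightarrow 0$.

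\section{Heuristics and Background}\label{heursec}

\subsection{The Bolthausen-Sznitman coalescent}\label{boszsec}

We use a finite form of Pitman's Poisson construction \cite{pit99}. Call the partition into singletons \emph{trivial}, and let $\Pn$ be the set of nontrivial partitions of $\{1, \dots, n\}$. For $\eta \in \Pn$, put $\lambda(\eta) = \lambda_{n,r}$ if $\eta$ has exactly one block that is not a singleton and this block has size $r$. Otherwise put $\lambda(\eta) = 0$.

To \emph{apply} $\eta$ to a partition $\pi$, order the blocks of $\pi$ by their least elements, and merge the $i$th and $i'$th blocks whenever $i$ and $i'$ lie in the same block of $\eta$. Now take a Poisson process on $[0, \infty) \times \Pn$ with intensity $du \times \lambda$. Start from the trivial partition and apply the marks in time order. When there are $b$ blocks, a given $r$ of them merge at rate $\sum_h \binom{n-b}{h} \lambda_{n,r+h} = \lambda_{b,r}$. The resulting process is therefore the Bolthausen-Sznitman coalescent.

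\subsection{A heuristic argument for Theorem \ref{main}}

The picture in this subsection comes from \cite{df07, dwf13, schII} and serves only as motivation. New types are established one after another. Suppose type $j$ is the next one, and let $q = j - M$, so that its growth rate is about $sq$. Measure time from the moment when type $j-1$ has about $s^2/\mu$ members. Type $j$ mutants then arrive at a rate of about $s^2 e^{sqt}$.

The family of a mutant arriving at time $t$ survives with probability about $sq$. If it survives, its eventual size, relative to the typical size of the whole type $j$ class, is roughly exponential with rate $v = s^2 q e^{sqt}$. In the variable $v$, surviving families arrive with intensity $dv/q$. Large families of relative size $x$ therefore have intensity
$$\frac{1}{q} \int_0^{\infty} v e^{-vx} \: dv = \frac{1}{qx^2}.$$
Such a family captures each lineage with probability $p = x/(1+x)$, and $x^{-2} \, dx = p^{-2} \, dp$. Thus the lineages merge according to $\eta$ with probability about $\lambda(\eta)/q$.

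Establishing type $j$ takes time about $a/q$. On the time scale $a$, the factor $q$ cancels, leaving the rates of subsection \ref{boszsec}. Finally, a type dominates the population about $a$ time units after it is established. This accounts for the initial period without mergers.

\subsection{Comparison with earlier work}

We keep several ideas from \cite{schI, schII}. We cut time at the moments when types become established, discount by the growth rate, stop when an estimate first fails, and separate early mutations from late ones. Martingales obtained by discounting also appear in Durrett and Mayberry \cite{dm11}. The proof is shorter for three reasons.

First, we replace the count $X_j$ by a Poisson-weighted sum $H_j$ of the counts of types up to $j$. Mutation then disappears from the drift, apart from a constant in the growth rate. One martingale follows each type from time zero onward, and the initial phase needs almost no separate treatment. The weights form a left eigenvector of the mutation-selection operator. Weighting by an eigenvector is classical for multitype branching processes \cite{athney}, and related Poisson weights and eigenvectors are familiar from work on Muller's ratchet \cite{epw, haigh, ns12}.

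Second, we compute the Laplace transform of a family's size directly, with random birth and death rates. The test function is suggested by the classical solution of the linear birth and death process. This replaces the coupling with upper and lower branching processes in \cite{schII}.

Third, we obtain the Poisson process of mergers from its compensator, in the manner of Brown \cite{brown}. The cancellation of $q$, which is also used in \cite{dwf13, ged}, then happens along each path. We therefore do not need, and do not reprove, the limit theorems of \cite{schI} for the speed and width of the fitness distribution.

\section{The evolution of the types}\label{typesec}

In this section we introduce the martingales, stop the process when one of them misbehaves, and work out what happens before that time. We then show that, with high probability, the process is not stopped before time $aT$.

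\subsection{A family of martingales}

For $j \geq 0$, let
$$G_j(t) = s(j - M(t)) - \mu, \hspace{.4in} H_j(t) = \sum_{i=0}^j \frac{\rho^{j-i}}{(j-i)!} X_i(t).$$
The weights lie in $[0,1]$, so $X_j \leq H_j \leq N$ and the jumps of $H_j$ have size at most one. Comparing weights gives, for $j \geq 1$,
\begin{equation}\label{HH}
\frac{\rho}{j} H_{j-1} \leq H_j - X_j \leq \rho H_{j-1}.
\end{equation}
Also define
$$M^*(t) = M(t) - \int_0^t \Big( \mu + \frac{s}{N} \sum_i (i - M(u))^2 X_i(u) \Big) \: du.$$
Note that $M - M^*$ is nondecreasing.

\begin{Lemma}\label{mart}
Stop the process when a type larger than $J$ first appears. For $0 \leq j \leq J$, the process $H_j(t) - \int_0^t G_j H_j$ is a martingale whose predictable quadratic variation grows at rate at most $4H_j$. The process $M^*$ is a martingale whose predictable quadratic variation grows at rate at most $2J^2/N$.
\end{Lemma}

\begin{proof}
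While all types are at most $J$, the fitnesses $f_i = 1 + s(i - M)$ lie in $(0, 2]$ and sum to $N$ over the population. A given type $i$ individual therefore replaces any given individual by its offspring at rate $f_i/N$.

Let $h_i$ be the weight of type $i$ in $H_j$, with $h_i = 0$ for $i > j$. Then $\mu h_{i+1} = s(j-i) h_i$ for every $i$. The drift of $H_j$ is
$$\sum_i \big( (f_i - 1) h_i + \mu(h_{i+1} - h_i) \big) X_i = \sum_i \big( s(i - M) + s(j - i) - \mu \big) h_i X_i = G_j H_j.$$
Since $(h_i - h_{i'})^2 \leq h_i + h_{i'}$, replacements contribute at most $3H_j$ to the rate of quadratic variation, and mutations contribute at most $(sJ + \mu) H_j \leq H_j$.

The drift of $M$ is $\mu + N^{-1} \sum_i s(i - M) i X_i$, which equals the integrand in the definition of $M^*$. The jumps of $M$ have size at most $J/N$ and occur at rate at most $2N$.
\end{proof}

Consequently, if $r$ is a stopping time with $H_j(r) > 0$, then for the stopped process,
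\begin{equation}\label{discount}
\frac{H_j(t)}{H_j(r)} \exp \bigg( - \int_r^t G_j \bigg), \hspace{.2in} t \geq r,
\end{equation}
is a nonnegative martingale started from one.

\subsection{The stopping time $\zeta$}

Let $\Theta = s/\rho = s^2/\mu$, and define
$$\sigma_j = \inf\{t: H_j(t) \geq s^{-3}\}, \hspace{.4in} \tau_j = \inf\{t: H_j(t) \geq \Theta\},$$
with $\tau_{-1} = 0$. We think of type $j$ as established at time $\tau_j$. The initial values $H_j(0) = N \rho^j/j!$ decrease in $j$. If $j_0$ is the largest $j$ with $H_j(0) \geq \Theta$, then $j_0 \leq k$, and $\sigma_j = \tau_j = 0$ for $j \leq j_0$.

After time $\sigma_j$, the process $H_j$ should stay close to
$$\Hh_j(t) = H_j(\sigma_j) \exp \bigg( \int_{\sigma_j}^t G_j \bigg)$$
until type $j$ is nearly extinct. We use this formula for $t < \sigma_j$ as well, and we put
$$\omega_j = \inf\{t \geq \tau_j: \Hh_j(t) \leq \rho^{-1/2}\}.$$
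Let $\zeta$ be the minimum of $\tau_J$ and the first time $t$ at which one of the following conditions fails for some $j \in \{0, \dots, J\}$.
\begin{enumerate}
\item[(C1)] If $t \leq \tau_j$, then no individual has a type larger than $j$.
\item[(C2)] If $r \in \{\tau_{j-1}, \sigma_j\}$ and $t \geq r$, then $H_j(t) \leq k^2 H_j(r) \exp(\int_r^t G_j)$.
\item[(C3)] If $\sigma_j \leq t \leq \omega_j$, then $|H_j(t)/\Hh_j(t) - 1| \leq 1/k$.
\item[(C4)] We have $|M^*(t)| \leq N^{-1/4}$.
\item[(C5)] If $\tau_{j-1} < t \leq \tau_j$, then no type $j$ individual is replaced at time $t$ by the offspring of another type $j$ individual.
\end{enumerate}

By (C1), all types are at most $J$ before time $\zeta$, so Lemma \ref{mart} applies up to time $\zeta$. Suppose $j \geq j_0 + 2$, $t \leq \tau_{j-1}$, and $t < \zeta$. Then $X_j(t) = 0$, so (\ref{HH}) gives $H_j(t) \leq \rho(\Theta + 1) \leq 2s$. Hence, up to and including time $\zeta$, our times occur in the order
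$$0 = \tau_{j_0} \leq \sigma_{j_0+1} \leq \tau_{j_0+1} < \sigma_{j_0+2} \leq \tau_{j_0+2} < \cdots.$$
For $j > j_0$, we call the interval $[\tau_{j-1}, \tau_j)$ \emph{step $j$}.

\subsection{The population before time $\zeta$}

The next two lemmas are deterministic consequences of (C1)-(C4). They concern only times smaller than $\zeta$.

\begin{Lemma}\label{front}
The following hold before time $\zeta$.
\begin{enumerate}
\item If $t$ is in step $j$, then $sk/2 \leq G_{j-1}(t) \leq G_j(t) \leq sj$ and $t - \tau_{j-1} \leq 3a/k$. Also, $\omega_{j-1}$ does not occur in $[\tau_{j-1}, \tau_j]$.

\item If $j \geq 1$ and $\sigma_j < \zeta$, then for all $t$,
\begin{equation}\label{ratio}
k^{-3} \leq \frac{\Hh_j(t)}{\rho \, e^{s(t - \tau_{j-1})} \Hh_{j-1}(t)} \leq k^3.
\end{equation}

\item If $j \geq j_0 + 2$ and $\tau_j < \zeta$, then $\int_{\tau_{j-1}}^{\tau_j} G_j = \ell + O(\log k)$ and $\tau_j - \tau_{j-1} \geq a/2j \geq \Delta$.
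\end{enumerate}
In particular, $\zeta \leq 3aJ/k \leq Ca$.
\end{Lemma}

\begin{proof}
Let $t$ be in step $j$. Then no type exceeds $j$, and $H_j(t) < 1/\rho$. Also, $k^k \leq 1/\rho$ by (\ref{scales}). Therefore, if $0 \leq j - i \leq k - 3$,
$$X_i(t) \leq (j-i)! \, \rho^{i-j} H_j(t) \leq \rho^{-1} \rho^{3-k} \rho^{-1} = \rho N.$$
It follows that $j - M(t) \geq (k-3)(1 - k\rho)$, which gives the bounds on the growth rates. Thus $\Hh_{j-1}$ increases during the step. It starts from at least $\Theta/2 > \rho^{-1/2}$, so $\omega_{j-1}$ does not occur. By (\ref{HH}) and (C3),
$$H_j(t) \geq \frac{\rho}{J} H_{j-1}(t) \geq \frac{s}{2J} e^{sk(t - \tau_{j-1})/2}.$$
Since $H_j(t) < \Theta$, we get $t - \tau_{j-1} \leq 3a/k$, which proves part 1. Since $H_j(t) < s^{-3}$ for $t < \sigma_j$, the same inequality and (\ref{scales}) give, when $\sigma_j < \zeta$,
\begin{equation}\label{quick}
s(\sigma_j - \tau_{j-1}) \leq \frac{2}{k} \log(2J s^{-4}) = o(1).
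\end{equation}

Because $G_j - G_{j-1} = s$, the ratio in (\ref{ratio}) does not depend on $t$. For $j \leq j_0$ it equals $1/j$. For $j > j_0$, the lower bound follows by taking $t = \sigma_j$ and using (\ref{quick}) along with
$$\Hh_j(\sigma_j) = H_j(\sigma_j) \geq \frac{\rho}{J} H_{j-1}(\sigma_j) \geq \frac{\rho}{2J} \Hh_{j-1}(\sigma_j).$$
For the upper bound, take $t = \tau_{j-1}$, when $X_j = 0$. By (C2), (\ref{HH}), and (C3),
$$\Hh_j(\tau_{j-1}) \leq k^2 H_j(\tau_{j-1}) \leq k^2 \rho H_{j-1}(\tau_{j-1}) \leq 2k^2 \rho \Hh_{j-1}(\tau_{j-1}).$$

In part 3, both $H_{j-1}(\tau_{j-1})$ and $H_j(\tau_j)$ lie in $[\Theta, \Theta + 1]$. By (C3) and (\ref{ratio}), the logarithm of $\Hh_j(\tau_j)/\Hh_j(\tau_{j-1})$ is therefore $\ell + O(\log k)$. This logarithm is the stated integral, and the bound on $\tau_j - \tau_{j-1}$ follows from $G_j \leq sj$.
\end{proof}

Since $\rho = e^{-sa}$, equation (\ref{ratio}) says that type $j$ overtakes type $j-1$ near time $\tau_{j-1} + a$. This locates the bulk of the population. For $aT_0 \leq t < \zeta$, let $m(t)$ be the index of the step that contains $t - a$.

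\begin{Lemma}\label{bulk}
The following hold before time $\zeta$.
\begin{enumerate}
\item If $j \geq j_0 + 2$ and $\tau_j \leq t \leq \omega_j$, then
$$\bigg| \frac{X_j(t)}{\Hh_j(t)} - 1 \bigg| \leq \frac{2}{k}, \hspace{.4in} \frac{\mu X_{j-1}(t)}{X_j(t)} \leq 2k^5 s e^{-s(t - \tau_{j-1})}.$$

\item If $t \geq aT_0$, then all but a fraction $o(1/k)$ of the individuals at time $t$ have a type $j$ such that $|j - m(t)| \leq 1$ and $\tau_j \leq t \leq \omega_j$.

\item Suppose $aT_0 \leq \tau_{j-1} < \zeta$, and let $q_j = j - M(\tau_{j-1})$. Then $k/2 \leq q_j \leq J$, and for $t$ in step $j$,
\begin{equation}\label{steprates}
G_j(t) = sq_j + O(s), \hspace{.3in} \mu X_{j-1}(t) = (1 + O(1/k)) \, s^2 \exp \bigg( \int_{\tau_{j-1}}^t G_{j-1} \bigg).
\end{equation}
If also $\tau_j < \zeta$, then
\begin{equation}\label{steplength}
\frac{\tau_j - \tau_{j-1}}{a} = \frac{1 + o(1)}{q_j}.
\end{equation}
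\end{enumerate}
\end{Lemma}

\begin{proof}
In part 1, it follows from (\ref{HH}), (C2), and (\ref{ratio}) that
$$\rho X_{j-1}(t) \leq H_j(t) - X_j(t) \leq \rho k^2 \Hh_{j-1}(t) \leq k^5 e^{-s(t - \tau_{j-1})} \Hh_j(t).$$
Since $t - \tau_{j-1} \geq \Delta$, both claims follow from (C3).

For part 2, note that $M - M^*$ is nondecreasing. By (C4), the function $\log \Hh_j$ is thus within $s \zeta N^{-1/4} = o(1)$ of a concave function on $[0, \zeta)$. It falls from at least $\log(\Theta/2)$ at time $\tau_j$ to $\log \rho^{-1/2}$ at time $\omega_j$, so $\Hh_j(t) \leq 2\rho^{-1/2}$ for $t > \omega_j$. Together with (C2) and (C3), this gives
\begin{equation}\label{cap}
X_j(t) \leq k^2 \Hh_j(t) \hspace{.15in} \mbox{and} \hspace{.15in} \Hh_j(t) \leq 2N \hspace{.2in} \mbox{for all } t \geq \tau_j.
\end{equation}
Write $m = m(t)$. Steps have length at most $3a/k$, so $m \geq j_0 + 3$ and $\tau_{m+1} < t$. There are four kinds of exceptional types.
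\begin{itemize}
\item If $t < \tau_j$, then $X_j(t) \leq \Theta$.
\item If $t > \omega_j$, then $X_j(t) \leq 2k^2 \rho^{-1/2}$.
\item If $j \leq m - 2$, then $t - a - \tau_j \geq \tau_{m-1} - \tau_{m-2} \geq \Delta$. By (\ref{ratio}), we have $\Hh_j(t) \leq k^3 e^{-s\Delta} \Hh_{j+1}(t)$.
\item If $j \geq m + 2$ and $\tau_j \leq t$, then $\tau_{j-1} - (t - a) \geq \tau_{m+1} - \tau_m \geq \Delta$. By (\ref{ratio}), we have $\Hh_j(t) \leq k^3 e^{-s\Delta} \Hh_{j-1}(t)$.
\end{itemize}
In the last two cases, (\ref{cap}) gives $X_j(t) \leq 2k^5 e^{-s\Delta} N$. Summing over $j \leq J$ proves part 2.

Part 2 implies that $|M(t) - m(t)| \leq 2$. During one step, $m(t)$ increases by at most $1 + 3a/(k\Delta) = O(1)$, which gives the first estimate in (\ref{steprates}). The second is part 1 for type $j-1$, because $\mu \Theta = s^2$. The bounds on $q_j$ and equation (\ref{steplength}) now follow from parts 1 and 3 of Lemma \ref{front}.
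\end{proof}

\subsection{The probability of stopping early}

\begin{Lemma}\label{zeta}
We have $\lim_{N \rightarrow \infty} P(\zeta \leq aT) = 0$.
\end{Lemma}

\begin{proof}
If $\zeta = \tau_J$, then part 3 of Lemma \ref{front} gives
$$\zeta > \tau_{J-1} \geq \sum_{j=j_0+2}^{J-1} \frac{a}{2j} \geq \frac{a}{2} \log \frac{J}{k+2} > aT.$$
It remains to bound, for each condition, the probability that $\zeta$ is caused by its failure.

Condition (C1) can fail only if a type $j$ individual mutates during step $j$, for some $j$. By Lemma \ref{mart} and the bound $G_j \geq sk/2$, the expected number of such mutations up to time $\zeta$ is at most
$$\sum_{j=j_0+1}^J \frac{2\mu}{sk} E \bigg[ \int_{\tau_{j-1} \wedge \zeta}^{\tau_j \wedge \zeta} G_j H_j \bigg] \leq J \cdot \frac{2\rho}{k} (\Theta + 1) \leq Cs.$$

By the maximal inequality for the martingale (\ref{discount}), condition (C2) fails with probability at most $2(J+1)/k^2$.

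For (C3), consider the martingale $H_j/\Hh_j$ between times $\sigma_j$ and $\omega_j \wedge \zeta$. Its predictable quadratic variation grows at rate at most $4H_j/\Hh_j^2 \leq 8/\Hh_j$. We have $\Hh_j(t) \geq s^{-3} e^{sk(t - \sigma_j)/2}$ before time $\tau_j$, and $\Hh_j(t) \geq \rho^{-1/2}$ afterward. The integral of $1/\Hh_j$ is therefore at most $2s^2/k + Ca\rho^{1/2} \leq 3s^2/k$. By the $L^2$ maximal inequality, (C3) fails with probability at most $(J+1) \cdot Cs^2 k \leq C(sk)^2$.

The same inequality shows that (C4) fails with probability at most $CJ^2 a N^{-1/2}$. Finally, the events forbidden by (C5) occur at rate at most $2\Theta^2/N$, so (C5) fails with probability at most $Ca\Theta^2/N$. All five bounds tend to zero.
\end{proof}

\section{The families founded during one step}\label{famsec}

During step $j$, the type $j$ individuals form a birth and death process with immigration, whose rates are given by (\ref{steprates}). In this section we find the chance that individuals sampled from such a process descend from a common immigrant.

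Fix a constant $C_0$, and let $q \in [k/2, J]$ be nonrandom. Consider a population that is empty at time zero. Immigrants arrive at rate $\alpha(t)$, each individual gives birth at rate $\beta(t)$ and dies at rate $\delta(t)$, and no two events are simultaneous. The rates may be any processes, predictable in the underlying filtration, such that
\begin{equation}\label{hyp}
|\delta(t) - 1| \leq C_0 s, \hspace{.25in} |\beta(t) - \delta(t) - sq| \leq C_0 s, \hspace{.25in} \bigg| \frac{\alpha(t)}{s^2 e^{\Gamma(t) - st}} - 1 \bigg| \leq \frac{C_0}{k},
\end{equation}
where $\Gamma(t) = \int_0^t (\beta - \delta)$. A \emph{family} consists of an immigrant and its descendants.

Let $\tau \geq \Delta$ be a bounded stopping time. Draw an ordered sample of $n$ distinct individuals at time $\tau$, and let $\eta^*$ be the partition of $\{1, \dots, n\}$ that groups them by family. If fewer than $n$ individuals are alive, let $\eta^*$ be trivial.

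\begin{Prop}\label{onestep}
For each $\eta \in \Pn$, we have
$$P(\eta^* = \eta) = \frac{\lambda(\eta)}{q} + o(1/k),$$
uniformly over all choices of $q$, of the rates, and of $\tau$.
\end{Prop}

Let $t_i$ be the arrival time of the $i$th immigrant, and let $Z_i(t)$ be the size of its family. Put
$$y(t) = s^2 q e^{\Gamma(t)}, \hspace{.4in} w_i(t) = \frac{sq Z_i(t)}{y(t)}, \hspace{.4in} W_i = w_i(\tau).$$
Then $w_i$ is a martingale after time $t_i$. Since $\Gamma(\tau) \geq sq\Delta/2 \geq \ell/C$, we have $y(\tau) \geq k^2$.

Fix $B \geq 2$, and define $\xi$ by $s^2 q e^{sq\xi} = B$. Call the $i$th family \emph{early} if $t_i \leq \xi$ and \emph{late} otherwise. By (\ref{scales}), we have $s\xi \rightarrow 0$. Hence $\xi < \Delta$, and for $t \leq \xi$,
\begin{equation}\label{earlyrates}
y(t) = (1 + o(1)) s^2 q e^{sqt}, \hspace{.4in} \alpha(t) = (1 + o(1)) s^2 e^{sqt}.
\end{equation}
In this section, the $o(\cdot)$ terms may depend on $B$, but the constants $C$ do not.

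\subsection{The early families}

Define the measure $\nu_B(dx) = \big( \int_0^B v e^{-vx} \, dv \big) \, dx$ on $(0, \infty)$. It increases to $x^{-2} \, dx$ as $B \rightarrow \infty$. Also let
$$\phi_i = 1 - e^{-W_i}, \hspace{.4in} \Phi = \sum_{i \: \early} \phi_i, \hspace{.4in} D = \sum_{i \neq i' \: \early} \phi_i \phi_{i'}.$$

\begin{Lemma}\label{earlylem}
If $F(0) = 0$ and $F(x)/(1 - e^{-x})$ extends continuously to $[0, \infty]$, then
\begin{equation}\label{intensity}
q E \bigg[ \sum_{i \: \early} F(W_i) \bigg] = \int F \: d\nu_B + o(1).
\end{equation}
In particular, $qE[\Phi] = \log(1 + B) + o(1)$. Also, $E[D] = o(1/k)$.
\end{Lemma}

\begin{proof}
Fix $\gamma > 0$ and $c > 0$, and let
$$u(t) = \frac{sq\gamma}{y(t) + c\gamma}, \hspace{.4in} g_i(t) = 1 - e^{-u(t) Z_i(t)}.$$
Then $u \leq sq/c = o(1)$. Because $y' = (\beta - \delta) y$, we have
$$u' = -(\beta - \delta) u + c \, \frac{\beta - \delta}{sq} \, u^2.$$
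After time $t_i$, the drift of $g_i$ is therefore
$$e^{-uZ_i} Z_i \big( u' - \beta(e^{-u} - 1) - \delta(e^u - 1) \big) = e^{-uZ_i} Z_i u^2 (c - 1 + o(1)).$$
So $g_i$ is a supermartingale if $c < 1$ and a submartingale if $c > 1$.

Since $y(\tau) \geq k^2$, the final value is $g_i(\tau) = (1 + o(1))(1 - e^{-\gamma W_i})$. For the initial values, (\ref{earlyrates}) and the substitution $v = s^2 q e^{sqt}$ give
$$E \bigg[ \sum_{i \: \early} g_i(t_i) \bigg] = E \bigg[ \int_0^{\xi} \alpha(t) (1 - e^{-u(t)}) \: dt \bigg] = \frac{1 + o(1)}{q} \int_0^B \frac{\gamma}{v + c\gamma} \: dv.$$
Apply optional stopping, and let $c$ tend to one from each side. We obtain
$$q E \bigg[ \sum_{i \: \early} (1 - e^{-\gamma W_i}) \bigg] = \int_0^B \frac{\gamma}{v + \gamma} \: dv + o(1) = \int (1 - e^{-\gamma x}) \: \nu_B(dx) + o(1).$$
Taking linear combinations proves (\ref{intensity}) when $F(x)/(1 - e^{-x})$ is a polynomial in $e^{-x}$. The general case follows from the Weierstrass approximation theorem, with the error controlled by the case $\gamma = 1$.

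To bound $E[D]$, take $\gamma = 1$ and $c = 1/2$. For $t \leq \xi$, we have $\alpha(t) u(t) \leq \kappa(t)$, where $\kappa(t) = 4s^3 q e^{sqt}$, and $\int_0^{\xi} \kappa \leq 4B/q$. The supermartingale property gives $E[\sum_{i: t_i < t} g_i(t)] \leq 4B/q$ for $t \leq \xi$. For $i < i'$, the nonnegative supermartingales $g_i$ and $g_{i'}$ have no common jumps, so their product is a supermartingale after time $t_{i'}$. Thus
$$E \bigg[ \sum_{i < i' \: \early} g_i(\tau) g_{i'}(\tau) \bigg] \leq \int_0^{\xi} \kappa(t) E \bigg[ \sum_{i: t_i < t} g_i(t) \bigg] \: dt \leq \bigg( \frac{4B}{q} \bigg)^2 = o(1/k). \qedhere$$
\end{proof}

\subsection{The late families}

The late families are individually small, and their total weight $R = \sum_{i \: \late} W_i$ is close to one.

\begin{Lemma}\label{latelem}
We can write $R = 1 + o(1) + R^*$, where
$$E[(R^*)^2] \leq \frac{C}{Bk}. \hspace{.3in} \mbox{Also,} \hspace{.3in} E \bigg[ \sum_{i \: \late} W_i^2 \bigg] \leq \frac{C}{Bk}.$$
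\end{Lemma}

\begin{proof}
For $t \geq \xi$, let $R(t) = \sum_{i \: \late} w_i(t)$. The drift of $R(t)$ comes only from immigration, and it equals $\alpha(t) sq/y(t) = (1 + o(1)) s e^{-st}$. Since $s\xi \rightarrow 0$ and $s\Delta \rightarrow \infty$, its integral over $[\xi, \tau]$ is $1 + o(1)$. Let $R^*$ be the martingale part of $R(t)$ at time $\tau$.

Both expectations in the lemma equal the expected sum of the squared jumps of $R(t)$ up to time $\tau$. The jumps have size $sq/y(t)$. We also have $\beta + \delta \leq 3$, $E[R(\xi + r)] \leq 2sr$, and $y(\xi + r) \geq (B/2) e^{sqr/2}$. The expected sum is therefore at most
$$E \bigg[ \int_{\xi}^{\infty} (2s + 3R(t)) \frac{sq}{y(t)} \: dt \bigg] \leq \int_0^{\infty} (2s + 6sr) \frac{2sq}{B} e^{-sqr/2} \: dr = \frac{8s + 48/q}{B}.$$
This proves the lemma because $s \leq 1/k$.
\end{proof}

\subsection{Sampling from the families}

\begin{proof}[Proof of Proposition \ref{onestep}]
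Let $K(p) = p^r (1-p)^{n-r}$ if $\eta$ has exactly one block that is not a singleton and this block has size $r$. Otherwise let $K = 0$. Put $F(x) = K(x/(1+x))$. Then $0 \leq F(x) \leq 1 - e^{-x}$, Lemma \ref{earlylem} applies to $F$, and
\begin{equation}\label{Fint}
\int_0^{\infty} F(x) x^{-2} \: dx = \int_0^1 K(p) p^{-2} \: dp = \lambda(\eta).
\end{equation}

Condition on the population at time $\tau$, and let $P^*$ be the conditional probability that $\eta^* = \eta$. Suppose first that $R \geq 1/2$. Then at least $k^2$ individuals are alive, so we may sample with replacement at a cost of $C/k^2$. Each draw falls in the $i$th family with probability
$$p_i = \frac{W_i}{\sum_h W_h} \leq \min\{1, 2W_i\} \leq C \phi_i.$$
The chance that two draws fall in the same late family, or in two different early families, is at most $C(\sum_{i \: \late} W_i^2 + D)$. Outside this event, the partition has at most one block that is not a singleton, and such a block consists of the draws from one early family. Up to these errors, $P^*$ is therefore $\sum_{i \: \early} K(p_i)$.

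Next, for $x \geq 0$ and $z \geq 1/2$,
$$\bigg| \frac{x}{x+z} - \frac{x}{x+1} \bigg| \leq \frac{x}{1+x} \cdot \frac{|z-1|}{z} \leq (1 - e^{-x}) \min\{1, 2|z - 1|\}.$$
Take $x = W_i$, and let $z$ be the total weight of the other families. Since $K$ is Lipschitz, we get, for each early $i$,
$$|K(p_i) - F(W_i)| \leq C \phi_i \bigg( |R - 1| + \sum_{i' \: \early, \: i' \neq i} \phi_{i'} \bigg).$$
Combining these bounds yields
\begin{equation}\label{samplebound}
\bigg| P^* - \sum_{i \: \early} F(W_i) \bigg| \leq C \bigg( \frac{1}{k^2} + D + \sum_{i \: \late} W_i^2 + \Phi |R - 1| + {\bf 1}_{\{R < 1/2\}} \bigg).
\end{equation}
This inequality also holds when $R < 1/2$, because the left-hand side is at most $1 + \Phi$.

Now take expectations. By Lemma \ref{latelem}, we have $P(R < 1/2) \leq C/(Bk)$. By Lemma \ref{earlylem}, we have $E[\Phi^2] \leq E[\Phi] + E[D] \leq C(\log B)/k$. The Cauchy-Schwarz inequality then gives
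$$E[\Phi |R - 1|] \leq o(1) E[\Phi] + \big( E[\Phi^2] E[(R^*)^2] \big)^{1/2} \leq o(1/k) + \frac{C}{k} \sqrt{\frac{\log B}{B}}.$$
From (\ref{samplebound}) and the two lemmas, we conclude that
$$\bigg| q P(\eta^* = \eta) - \int F \: d\nu_B \bigg| \leq C \sqrt{\frac{\log B}{B}} + o(1).$$
Let $N \rightarrow \infty$ and then $B \rightarrow \infty$. Monotone convergence and (\ref{Fint}) complete the proof.
\end{proof}

\section{Tracing the ancestral lines}\label{tracesec}

We return to the population model. By a \emph{type $j$ family} we mean the type $j$ individuals descended from one mutation that created type $j$. We show that, with high probability, the sampled lineages merge only by belonging to the same type $j$ family at the end of step $j$. The steps that matter are those indexed by
$$I = \{j \leq J: aT_0 \leq \tau_{j-1} \leq aT_1 \mbox{ and } \tau_{j-1} < \zeta\}, \hspace{.3in} \mbox{where } T_1 = T - 1/2.$$

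\subsection{Symmetry within types}

Let ${\cal E}$ be the $\sigma$-field generated by the times and kinds of all events. The kind of a mutation is the type it creates. The kind of a replacement is the pair of types of the parent and of the individual replaced. We ignore the replacement of an individual by its own offspring, which changes nothing. All of the quantities in section \ref{typesec} are ${\cal E}$-measurable.

The rates depend only on types. Therefore, given ${\cal E}$, the participants in each event are chosen uniformly from the individuals of the required types, regardless of earlier choices. Let $t$ be an ${\cal E}$-measurable time, and number the individuals of each type alive at time $t$ in a uniformly random order. The \emph{past} is the genealogy up to time $t$, ending in these numbered individuals. The \emph{future} is the genealogy that descends from them, together with any uniform draws from the population at or after time $t$. The preceding remark gives the following property.
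\begin{enumerate}
\item[(S)] Given ${\cal E}$, the past and the future are independent, and the law of the past is unchanged by renumbering individuals within types.
\end{enumerate}

For $t \leq aT$, the future determines the numbers of the ancestors of the sample. Thus, given ${\cal E}$, a mutation that creates type $j$ at time $t$ lies on a given lineage with probability at most $1/X_j(t)$. Likewise, a birth to a type $j$ parent at time $t$ merges two given lineages with probability at most $1/\binom{X_j(t)}{2}$.

\subsection{The types of the ancestors}

\begin{Lemma}\label{lineages}
With probability tending to one, we have $\zeta > aT$ and the following hold with $m = m(aT)$.
\begin{enumerate}
\item If $j \in I$ and $j \leq m - 1$, then every lineage has type $j$ at time $\tau_j$.
\item No lineages merge after time $\tau_{m+1}$.
\item If $j \in I$ and $j \leq m + 1$, then two lineages that are distinct at time $\tau_j$ merge during $(\tau_{j-1}, \tau_j]$ if and only if they belong to the same type $j$ family at time $\tau_j$.
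\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{zeta} and part 2 of Lemma \ref{bulk}, we may assume that $\zeta > aT$ and that each sampled individual has a type $i$ with $|i - m| \leq 1$ and $\tau_i \leq aT \leq \omega_i$.

We next exclude two events, for all $j \geq j_0 + 2$ at once. The first is that some lineage acquires its $j$th mutation during $(\tau_j, \omega_j]$. By (S) and part 1 of Lemma \ref{bulk}, the probability that this happens and $\zeta > aT$ is at most
$$n \sum_{j=j_0+2}^J E \bigg[ \int_{\tau_j \wedge \zeta}^{\omega_j \wedge \zeta} \frac{\mu X_{j-1}(t)}{X_j(t)} \: dt \bigg] \leq 2nJ k^5 e^{-s\Delta} \rightarrow 0.$$
The second is that two lineages merge at a birth to a type $j$ parent during $(\tau_j, \omega_j]$. Such births occur at rate at most $2X_j$, and $X_j \geq \rho^{-1/2}/2$ on this interval. The corresponding probability is at most
$$\binom{n}{2} \sum_{j=j_0+2}^J E \bigg[ \int_{\tau_j \wedge \zeta}^{\omega_j \wedge \zeta} \frac{4}{X_j(t) - 1} \: dt \bigg] \leq CJa\rho^{1/2} \rightarrow 0.$$

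Suppose neither event occurs. A lineage with final type $i$ then has type $i$ throughout $[\tau_i, aT]$. Suppose a lineage has type $j \geq j_0 + 3$ at time $\tau_j$. By (C1), its type at time $\tau_{j-1}$ is at most $j-1$. Because $\tau_j < \omega_{j-1}$, it does not acquire its $(j-1)$st mutation during $(\tau_{j-1}, \tau_j]$. So it has type $j-1$ at time $\tau_{j-1}$, and part 1 follows by induction.

Part 2 holds because the second event is excluded. For part 3, consider a lineage at a time $t \in (\tau_{j-1}, \tau_j]$. Either it has type $j$, or it has a type $i < j$ with $i \geq j_0 + 2$ and $t \in (\tau_i, \omega_i]$. Hence lineages can merge in this interval only while they have type $j$, which requires them to be in the same family. Conversely, every type $j$ family is founded after time $\tau_{j-1}$, so two lineages in the same family do merge.
\end{proof}

\subsection{Replacing the ancestors by independent samples}

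On the event $\{\zeta > aT\}$, form for each $j \in I$ a list $L_j$ of $n$ distinct type $j$ individuals alive at time $\tau_j$. Begin with the distinct type $j$ ancestors of the sample, ordered by the least label among their descendants. Complete the list by uniform draws from the other type $j$ individuals. Let $\eta_j$ be the partition that groups the positions in $L_j$ by family.

The lists $L_j$ depend on the future. To work forward in time, draw a new, uniformly random list of $n$ distinct type $j$ individuals at time $\tau_j$ whenever $j \in I$ and $\tau_j < \zeta$. Let $\tilde{\eta}_j$ be its partition by family. For all other $j$, let $\tilde{\eta}_j$ be trivial.

\begin{Lemma}\label{fresh}
On the event $\{\zeta > aT\}$, the sequences $(\eta_j)_{j \in I}$ and $(\tilde{\eta}_j)_{j \in I}$ have the same conditional law given ${\cal E}$.
\end{Lemma}

\begin{proof}
Apply (S) at time $\tau_j$. The past determines how the type $j$ individuals are divided into families. The future determines $L_j$. It also determines $\eta_i$ for $i > j$, because by (C1) all families of higher type are founded after time $\tau_j$. Therefore, the law of $\eta_j$ given ${\cal E}$ and $(\eta_i)_{i > j}$ is the law, given ${\cal E}$, of the partition by family of the type $j$ individuals numbered $1, \dots, n$. The same argument applies to $\tilde{\eta}_j$.
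\end{proof}

\section{Convergence to the Bolthausen-Sznitman coalescent}\label{convsec}

It remains to show that the nontrivial partitions $\eta_j$ form a Poisson process in the limit, and to read the genealogy from this process.

\subsection{The point process of mergers}

Let $\Xi_N$ be the point process on $[T_0, T_1] \times \Pn$ consisting of the points $(\tau_{j-1}/a, \eta_j)$ for which $j \in I$ and $\eta_j$ is nontrivial. Let $\Xi_N$ be empty if $\zeta \leq aT$.

\begin{Lemma}\label{poisson}
As $N \rightarrow \infty$, the point process $\Xi_N$ converges in distribution to a Poisson process $\Xi$ with intensity $du \times \lambda$.
\end{Lemma}

\begin{proof}
By Lemmas \ref{zeta} and \ref{fresh}, it suffices to consider the point process built from the partitions $\tilde{\eta}_j$. Let ${\cal G}_j$ be generated by the history of the population up to time $\tau_j \wedge \zeta$ and by the lists that define $\tilde{\eta}_i$ for $i \leq j$. Then $\{j \in I\} \in {\cal G}_{j-1}$.

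Condition on ${\cal G}_{j-1}$, and suppose $j \in I$. Follow the type $j$ individuals from time $\tau_{j-1}$, which we take as the new origin of time, until $\tau_j \wedge \zeta$. There are none at first. An event forbidden by (C5) can happen only at time $\zeta$, and we disregard it. What remains is a population of the kind considered in section \ref{famsec}, with
$$\alpha = \mu X_{j-1}, \hspace{.3in} \beta = f_j \Big( 1 - \frac{X_j}{N} \Big), \hspace{.3in} \delta = 1 + \mu - \frac{f_j X_j}{N},$$
where $f_j = 1 + s(j - M)$. We have $\beta - \delta = G_j = G_{j-1} + s$ and $X_j \leq \Theta$. Therefore, (\ref{steprates}) implies (\ref{hyp}) with $q = q_j$.

After time $\tau_j \wedge \zeta$, continue this population artificially with $\delta = 1$, $\beta = 1 + sq_j$, and $\alpha(t) = s^2 e^{\Gamma(t) - st}$. Sample from it at time $\tau = \max\{\Delta, (\tau_j \wedge \zeta) - \tau_{j-1}\}$. If $\tau_j < \zeta$, then $\tau = \tau_j - \tau_{j-1}$ by Lemma \ref{front}, and we may take $\eta^* = \tilde{\eta}_j$. Otherwise $\tilde{\eta}_j$ is trivial. Writing $e_j = P(\zeta \leq \tau_j | {\cal G}_{j-1})$, we get from Proposition \ref{onestep} that for $\eta \in \Pn$,
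\begin{equation}\label{compensator}
\frac{\lambda(\eta)}{q_j} - e_j - o(1/k) \leq P(\tilde{\eta}_j = \eta | {\cal G}_{j-1}) \leq \frac{\lambda(\eta)}{q_j} + o(1/k).
\end{equation}
The events $\{j \in I, \, \zeta \leq \tau_j\}$ are disjoint, and each implies that $\zeta \leq aT_1 + 3a/k \leq aT$. Hence $E[\sum_{j \in I} e_j] \leq P(\zeta \leq aT) \rightarrow 0$.

Let $f \geq 0$ be continuous on $[T_0, T_1] \times \Pn$, and set $f = 0$ on the trivial partition. Define
$$\psi(u) = \sum_{\eta \in \Pn} \lambda(\eta)(1 - e^{-f(u, \eta)}), \hspace{.3in} c_j = E \big[ e^{-f(\tau_{j-1}/a, \tilde{\eta}_j)} \big| {\cal G}_{j-1} \big].$$
By (\ref{compensator}), for $j \in I$ we have $0 \leq 1 - c_j \leq C/k$ and
$$1 - c_j = \frac{\psi(\tau_{j-1}/a)}{q_j} + o(1/k) + O(e_j).$$
On $\{\zeta > aT\}$, equation (\ref{steplength}) shows that $\sum_{j \in I} \psi(\tau_{j-1}/a)/q_j$ is within $o(1)$ of a Riemann sum for $\int_{T_0}^{T_1} \psi$ with mesh at most $3/k$. Since $|I| \leq J$, the product $\prod_{j \in I} c_j$ is bounded below by a positive constant and converges in probability to $\exp(-\int_{T_0}^{T_1} \psi)$. On the other hand, successive conditioning gives
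$$E \bigg[ \prod_{j \in I} \frac{e^{-f(\tau_{j-1}/a, \tilde{\eta}_j)}}{c_j} \bigg] = 1.$$
By bounded convergence,
$$\lim_{N \rightarrow \infty} E \bigg[ \prod_{j \in I} e^{-f(\tau_{j-1}/a, \tilde{\eta}_j)} \bigg] = \exp \bigg( - \int_{T_0}^{T_1} \psi(u) \: du \bigg).$$
The right-hand side is the Laplace functional of $\Xi$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0 = u_0 < u_1 < \dots < u_d \leq t_0$, and let $x_h = T - 1 - u_h$. Given a finite configuration of points in $[T_0, T_1] \times \Pn$ with distinct times, start from the trivial partition and apply the marks of the points with times in $[x_h, T - 1]$, latest first. Call the result $\Psi_h$.

A homogeneous Poisson process is invariant under time reversal. By subsection \ref{boszsec}, the vector $(\Psi_0(\Xi), \dots, \Psi_d(\Xi))$ therefore has the law of the Bolthausen-Sznitman coalescent at times $u_0, \dots, u_d$. The maps $\Psi_h$ are almost surely continuous at $\Xi$, so by Lemma \ref{poisson} this vector is the limit in distribution of $(\Psi_0(\Xi_N), \dots, \Psi_d(\Xi_N))$.

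Lemma \ref{poisson} also shows that, with probability tending to one, no point of $\Xi_N$ has its time within $3/k$ of any $x_h$. Suppose this holds, along with the conclusions of Lemma \ref{lineages}. Step $m$ contains $a(T - 1) = ax_0$, and steps have length at most $3a/k$. Hence $\eta_j$ is trivial for $j = m$, for $j = m + 1$, and for each step $j$ that contains one of the times $ax_h$. By parts 2 and 3 of Lemma \ref{lineages}, no lineages merge in these steps or after time $\tau_{m+1}$.

For $j \in I$ with $j \leq m - 1$, all ancestors of the sample at time $\tau_j$ have type $j$. They occupy the first places in $L_j$, in the order of their blocks. By part 3 of Lemma \ref{lineages}, the ancestral partition at time $\tau_{j-1}$ is obtained by applying $\eta_j$ to the ancestral partition at time $\tau_j$. Consequently,
$$\Pi_N(1 + u_h) = \Psi_h(\Xi_N) \hspace{.2in} \mbox{for } h = 0, \dots, d.$$
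This proves the convergence of the finite-dimensional distributions. Since $\Psi_0(\Xi)$ is almost surely trivial, it also proves the statement about $\Pi_N(1)$.
\end{proof}

\end{document}
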